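\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\U}{\Upsilon}

\begin{document}

\title[Static large deviations and the order of limits]{Static large
deviations for noisy best-response dynamics and the order of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ players of a symmetric game who revise their strategies
by best responses perturbed by a noise of intensity $\eta$. With two
strategies, the equilibrium selected by the stationary state is known
not to depend on the order of the limits $\eta\to0$ and $N\to\infty$.
We show that this is false in general: in a normal-form game with eight
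strategies, under the logit rule, the two orders select different
strict equilibria. We also prove a large deviations principle for the
stationary state in the joint limit, under two conditions on the cost
of paths. It follows that the order is irrelevant for generic
continuous payoffs and for simple three-strategy coordination games.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic stability has been a standard criterion for choosing among
the equilibria of a game since the works of Foster and Young
\cite{fy}, Kandori, Mailath and Rob \cite{kmr}, and Young \cite{y}. A
population of $N$ players repeatedly revise their strategies, and their
best responses are perturbed by a noise of intensity $\eta$. An
equilibrium is selected if the stationary state of this Markov chain
concentrates around it. The usual model for the noise is the logit rule
of Blume \cite{b93}.

Two limits are involved, $\eta\to0$ and $N\to\infty$. Binmore and
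Samuelson \cite{bs} observed that their order matters in a model of
imitation, where a strategy which has disappeared is hard to
reintroduce. Noisy best responses do not have this feature, and
Sandholm \cite{s10} proved that, with two strategies, both orders give
the same asymptotics of the stationary state. The same holds for the
logit rule in potential games, where the chain is reversible
\cite{b97}.

Beyond these cases the two orders have been studied separately.
Sandholm and Staudigl \cite{ss16} treated the order in which $\eta\to0$
first. They reduced it, under assumptions on the finite chains, to a
control problem, which they solved for a class of three-strategy
coordination games. For the opposite order they proved a dynamical
large deviations principle at fixed $\eta$ \cite{ss18}. Whether the two
orders agree when there are more than two strategies was left open in
\cite{ss16}. The survey \cite{sas} formulates conjectures and open
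problems on the order in which $N\to\infty$ first.

We answer this question. Theorem \ref{t3} states that \emph{the two
orders do not agree in general}. It exhibits a symmetric normal-form
game with two strict equilibria. Under the logit rule, the stationary
state concentrates on one of them when $N\eta$ is small, and on the
other when $N\eta\ge1$.

In the opposite direction, Theorem \ref{t1} gives two conditions under
which the stationary state satisfies a large deviations principle with
speed $N/\eta$, with no relation imposed between $N$ and $\eta$. The
rate function is given by the control problem of \cite{ss16}. By Theorem
\ref{t2}, the conditions hold for the three-strategy games solved there,
and the joint limit exists for generic continuous payoffs with any
number of strategies.

The method comes from the work of Farf\'an, Landim and Tsunoda
\cite{flt}, who adapted the theory of Freidlin and Wentzell \cite{fw} to
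a reaction-diffusion model with several equilibria. They represent the
stationary state through the chain of successive visits to the
equilibria and estimate the invariant measure of that chain by trees.
They then show that an equilibrium from which a stable one can be
reached at no cost carries no weight. We turn this last fact into the
starting point. We do not classify the limit sets of the mean dynamics,
which depend on $\eta$ and may be complicated. We only record the visits
to a finite set which can be reached from everywhere at no cost.

In \cite{flt} one also moves along a continuum of equilibria at
vanishing cost, by moving slowly. The counterexample is built on a
discrete version of this effect. The game has a continuum of cycles of
best responses. On the lattice, the population can pass from one cycle
to the next at almost no cost, and it crosses the whole family in order
$N^2$ steps. The entropic price of so many steps is negligible with
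respect to $N/\eta$ only if $N\eta$ is small.

Remarks on the proofs, and the questions which remain open, are gathered
at the end of the next section.

\section{Notation and Results}

Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$, $X$ its convex
hull, and $X_N=X\cap N^{-1}\Z^n$. We write $|\cdot|$ for the
$\ell^1$-norm and $r_\pm=\max\{\pm r,0\}$.

\subsection{The revision dynamics}

Each of $N$ players uses one of the strategies $1,\dots,n$. The state
$x\in X_N$ records the proportion of players using each strategy. At
each step a player is chosen uniformly. If her strategy is $i$, she
adopts $j$, possibly equal to $i$, with probability $\sigma_{ij}(x)>0$.
This defines an irreducible Markov chain $(\xi_k)$ on $X_N$. Denote by
$P$ its transition operator, by $\bP_x$ its law starting from $x$, and
by $\mu$ its stationary state.

A game is a continuous map $F:X\to\R^n$. It is a \emph{normal-form game}
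if $F(x)=Ax$ for a matrix $A$. Under the \emph{logit rule} with noise
$\eta>0$, a player reacts to the distribution $y$ of the other players:
\begin{equation}\label{logit}
\sigma_{ij}(x)\;=\;\frac{e^{F_j(y)/\eta}}{\sum_k e^{F_k(y)/\eta}}\;,
\qquad y\;=\;\frac{Nx-e_i}{N-1}\;.
\end{equation}
In this case we write $\mu=\mu_{N,\eta}$. Setting
$\U_j=\max_kF_k-F_j$, we have
\begin{equation}\label{lb}
n^{-1}e^{-\U_j(y)/\eta}\;\le\;\sigma_{ij}(x)\;\le\;e^{-\U_j(y)/\eta}\;.
\end{equation}

More generally, a \emph{cost function} is a continuous map
$\U:X\to[0,\infty)^n$ such that $\min_j\U_j\equiv0$. We say that
$(N,\eta,\sigma)$ is \emph{$\delta$-close} to $\U$ if $N\ge1/\delta$,
$\eta\le\delta$, and
\[
|\,\eta\log\sigma_{ij}(x)+\U_j(x)\,|\;\le\;\delta
\]
for all $i,j$ and all $x\in X_N$ with $x_i>0$. By \eqref{lb}, for every
$\delta>0$ the logit rule is $\delta$-close to its cost function once
$N$ is large and $\eta$ is small.

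\subsection{The quasi-potential}

Fix a cost function $\U$. For $t\ge0$ and a Lipschitz path
$\gamma:[0,1]\to X$, let
\[
I_t(\gamma)\;=\;\int_0^1\sum_{j=1}^n[\dot\gamma_j(s)]_+\,
[\U_j(\gamma(s))-t]_+\,ds\;.
\]
Denote by $V_t(x,y)$ the infimum of $I_t$ over the paths from $x$ to
$y$, and set $V=V_0$. The functional $I_0$ is the one of \cite{ss16},
and $I_t$ forgives mistakes of cost at most $t$. Consider the following
conditions.
\begin{itemize}
\item[(H1)] For all $x,y\in X$, $V_t(x,y)\to V(x,y)$ as $t\downarrow0$.
\item[(H2)] There is a finite set $Z=\{z_1,\dots,z_l\}\subset X$ such
that $\min_\alpha V(x,z_\alpha)=0$ for all $x\in X$.
\end{itemize}
Assign the weight $V(z_\alpha,z_\beta)$ to the oriented edge
$(\alpha,\beta)$. Let $w_\alpha$ be the least weight of a spanning tree
of $\{1,\dots,l\}$ oriented towards the root $\alpha$, and define
\begin{equation}\label{W}
W(x)\;=\;\min_\alpha\{w_\alpha+V(z_\alpha,x)\}\;-\;\min_\alpha w_\alpha\;.
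\end{equation}

\subsection{Static large deviations}

\begin{theorem}\label{t1}
Assume \textup{(H1)} and \textup{(H2)}. For every $\e>0$ there is
$\delta>0$ such that, whenever $(N,\eta,\sigma)$ is $\delta$-close to
$\U$,
\[
\max_{x\in X_N}\Big|\,\frac\eta N\log\mu(x)+W(x)\,\Big|\;\le\;\e\;.
\]
\end{theorem}

In particular, both orders of limits lead to the rate function $W$.

Following \cite{ss16}, call a normal-form game with $n=3$ a
\emph{simple coordination game} if it has a Nash equilibrium $x^*$ with
positive coordinates and if
\begin{equation}\label{mbp}
(e_j-e_k)\cdot A(e_j-e_i)\;>\;0\quad\text{for all $j$ and all $i,k\ne j$}\;.
\end{equation}
This is the marginal bandwagon property of \cite{kr}: a switch to $j$
improves $j$ relative to every other strategy.

\begin{theorem}\label{t2}
\textup{(a)} Let $F$ be a simple coordination game. Let $\U$ be a cost
function such that $\U_j(x)=0$ if and only if $F_j(x)=\max_kF_k(x)$.
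Then \textup{(H1)} and \textup{(H2)} hold.

\textup{(b)} For every $n$, there is a dense $G_\delta$ subset of
$C(X,\R^n)$ such that, for each game in this set, there is a continuous
function $W$ with
\[
\lim_{(N,\eta)\to(\infty,0)}\;\max_{x\in X_N}
\Big|\,\frac\eta N\log\mu_{N,\eta}(x)+W(x)\,\Big|\;=\;0\;.
\]
\end{theorem}

\subsection{The order of limits}

Let $n=8$, $a=10^{-22}$, $b=10^{-10}$. Write $d=x_1-x_2$ and
$\ell=x_4-x_5$, and consider the normal-form game
\begin{equation}\label{game}
\begin{aligned}
F_1&=-d-(x_4+x_5+x_6+x_7+x_8)\;, & F_2&=-(x_3+x_7+x_8)\;,\\
F_3&=0\;, & F_4&=-\ell-x_6\;,\\
F_5&=\ell-d-x_6\;, & F_6&=-d\;,\\
F_7&=a\,x_7-(x_1+x_2+x_8)\;, & F_8&=b\,x_8-(x_3+\dots+x_7)\;.
\end{aligned}
\end{equation}
The states $e_7$ and $e_8$ are strict equilibria. We have not tried to
optimize the constants.

\begin{theorem}\label{t3}
Consider the game \eqref{game} under the logit rule. For every $r>0$
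there are $c,\eta_0,N_0>0$ such that, for all $N\ge N_0$ and
$\eta\le\eta_0$,
\begin{align*}
\mu_{N,\eta}\{x_8<1-r\}\;&\le\;e^{-cN/\eta}\quad\text{if }N\eta\le10^{-24}\;,\\
\mu_{N,\eta}\{x_7<1-r\}\;&\le\;e^{-cN/\eta}\quad\text{if }N\eta\ge1\;.
\end{align*}
\end{theorem}

Thus $e_8$ is the only stochastically stable state if $\eta\to0$ first,
and $e_7$ is the only one if $N\to\infty$ first.

\subsection{Comments and Remarks}

Theorem \ref{t3} does not contradict \cite{ss16}, where optimal
trajectories are assumed to have $O(N)$ steps. The trajectory of Lemma
\ref{ladder} has order $N^2$ steps.

The finite-set argument of Subsection \ref{wells} is that of
\cite{fw,flt}. Other versions appear in \cite{bsu} for mean-field models
and in \cite{p} in an abstract setting. For fixed $\eta$, these results
require hypotheses on the limit sets of the mean dynamics. The step
which allows us to dispense with such hypotheses is Lemma \ref{upper}.
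It bounds hitting probabilities over exponentially long times, uniformly
in the relative size of $N$ and $1/\eta$.

Condition (H1) is analogous to the equality between the Aubry set and
the chain-recurrent set studied in \cite{ffr}. The comparison of two
wells at the end of Section \ref{sec6} is a form of Ellison's
radius--coradius argument \cite{e}.

The game \eqref{game} has exact ties. We do not know whether the
matrices for which the two orders disagree form a set of measure zero;
Theorem \ref{t2}(b) concerns continuous payoffs and does not settle
this. Nor do we know the least number of strategies for which the orders
may disagree.

Section \ref{sec3} examines conditions (H1) and (H2), and contains no
probability. Theorem \ref{t1} is proved in Section \ref{sec4}, and
Theorem \ref{t2} in Section \ref{sec5}. Section \ref{sec6} is devoted to
the game \eqref{game}.

\section{The quasi-potential}\label{sec3}

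Each $V_t$ satisfies the triangle inequality and
$V_t(x,y)\le|x-y|\max_{j,z}\U_j(z)$. The functions $V_t$ are therefore
Lipschitz, uniformly in $t$, and the convergence in (H1) is uniform when
it holds.

\begin{lemma}\label{thr}
Let $\U$ be a cost function. The cost function $\U^t_j=[\U_j-t]_+$
satisfies \textup{(H2)} for all $t>0$, and \textup{(H1)} for all $t$
outside a countable set.
\end{lemma}

\begin{proof}
Fix $t>0$. Choose $m$ so that each $\U_j$ varies by at most $t$ between
points at distance at most $2n/m$. Given $x$, pick $j$ with $\U_j(x)=0$,
and define $z\in X_m$ by $z_i=\lfloor mx_i\rfloor/m$ for $i\ne j$. Along
the segment from $x$ to $z$ only the coordinate $j$ increases, and
$\U^t_j$ vanishes. Hence (H2) holds with $Z=X_m$.

Condition (H1) for $\U^t$ says that $s\mapsto V_s(x,y)$ is
right-continuous at $t$ for all $x,y$. This map is monotone, and it is
enough to consider a countable dense set of pairs $(x,y)$. Only
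countably many $t$ are therefore excluded.
\end{proof}

\begin{lemma}\label{three}
Under the assumptions of Theorem \ref{t2}\textup{(a)}, conditions
\textup{(H1)} and \textup{(H2)} hold.
\end{lemma}

\begin{proof}
Let $\mathcal C_j$ be the cone generated by the vectors $e_j-e_i$,
$i\ne j$. By \eqref{mbp}, $j$ is the unique best response on
$x^*+\mathcal C_j$, and the unique worst response on
$x^*-\mathcal C_j$, except at $x^*$. In particular, the convex set where
$j$ is a best response contains $e_j$. From any of its points, the
segment to $e_j$ has zero cost. This proves (H2) with
$Z=\{e_1,e_2,e_3\}$.

Let $h$ be the difference between the two largest payoffs. The six cones
$\pm\mathcal C_j$ cover the plane. Hence $\{h=0\}$ is the union of three
segments $Y_k\subset x^*-\mathcal C_k$. The segment $Y_k$ joins $x^*$ to
the relative interior of the edge $\{x_k=0\}$, and the two strategies
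other than $k$ are best responses on it. For $z$ near
$Y_k\setminus\{x^*\}$, let $\pi_k(z)$ be the point of $Y_k$ with the
same coordinate $k$ as $z$. By \eqref{mbp},
$|\pi_k(z)-z|\le Ch(z)$. Here and in the rest of the proof, $C$ depends
only on $A$ and $\U$.

Fix $\e\in(0,1/2)$ and a path $\gamma$ from $x$ to $y$ with
$I_t(\gamma)\le V_t(x,y)+\e$. We choose $s$, then $s'<s/2$, then $t$,
each small enough and independently of $\gamma$. If $\gamma$ meets the
closed $\e$-ball around $x^*$, replace the part between its first and
last visits by a segment, whose $I_0$-cost is at most $C\e$. It remains
to treat at most two pieces, which avoid the open ball.

For small $s$, the part of $\{h\le s\}$ outside this ball is a disjoint
union of compact sets $T_1,T_2,T_3$, with $T_k$ close to $Y_k$. Since
$\U_k>0$ on $Y_k\setminus\{x^*\}$, for small $s$ and $t$,
\begin{equation}\label{tube}
\U_k(z)-t\;\ge\;(1-\e)\,\U_k(\pi_k(z))\;,\qquad z\in T_k\;.
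\end{equation}

On each piece, define \emph{portions} successively as follows. A portion
starts at the next time at which $h\le s'$. It ends at the last time at
which $h\le s'$ before $h$ reaches $s$ or the piece ends. Each portion
lies in one set $T_k$.

Between two portions of a piece, $h$ decreases from $s$ to $s/2$. On
$\{h\ge s/2\}$ the best response is unique, and the other strategies
have cost at least some $c(s)>0$. By \eqref{mbp}, switches to the best
response do not decrease $h$. So, if $t\le c(s)/2$, each such decrease
has $I_t$-cost at least $s\,c(s)/C$. The number of portions is thus
bounded by a constant $m(s)$ which does not depend on $s'$ or $t$.

Replace a portion from $z$ to $z'$ in $T_k$ by the polygonal path
through $z$, $\pi_k(z)$, $\pi_k(z')$, $z'$. Its first and last segments
cost at most $Cs'$. On the middle one, only an increase of $x_k$ is
charged. The original portion increases $x_k$ through the same values.
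By \eqref{tube}, the $I_0$-cost of the middle segment is at most
$(1-\e)^{-1}$ times the $I_t$-cost of the portion.

Outside the portions $h\ge s'$, so each $\U_j$ either vanishes or is at
least $c'(s')>0$. There $[\U_j-t]_+\ge(1-\e)\U_j$ if $t\le\e c'(s')$.
Altogether,
\[
V(x,y)\;\le\;\frac{V_t(x,y)+\e}{1-\e}\;+\;C\e\;+\;C\,m(s)\,s'\;.
\]
Taking $s'\le\e/m(s)$ proves (H1).
\end{proof}

\section{The static large deviations principle}\label{sec4}

In this section (H1) and (H2) are in force, and $\Lambda=N/\eta$. The
words ``for small $\delta$'' mean for all $(N,\eta,\sigma)$ which are
$\delta$-close to $\U$, with $\delta$ small enough. Note that
$N\le\delta\Lambda$.

\subsection{Lower bound}

A \emph{sweep} is a sequence of steps in which no strategy is both
abandoned and adopted. It has at most $N$ steps. If strategy $i$ is
abandoned $m$ times in a sweep, the corresponding values of $Nx_i$ are
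distinct positive integers. The product of these values of $x_i$ is at
least $m!/N^m\ge e^{-N}$. Hence
\begin{equation}\label{sweep}
\text{probability of a sweep}\;\ge\;e^{-nN}\prod_{\rm steps}\sigma_{ij}(x)\;.
\end{equation}

By stationarity, if a trajectory starting from $x$ has probability at
least $p$ and visits $z$, then
\begin{equation}\label{stat}
\mu(z)\;\ge\;p\,\mu(x)\;.
\end{equation}

\begin{lemma}\label{lower}
For every $\e>0$ there is $K$ such that, for small $\delta$, any
$x,y\in X_N$ are joined by a trajectory of at most $KN$ steps and of
probability at least $e^{-(V(x,y)+\e)\Lambda}$.
\end{lemma}

\begin{proof}
A sweep from $p$ to $q$ stays within distance $|p-q|$ of $p$, and it
adopts the strategy $j$ exactly $N[q_j-p_j]_+$ times. Fix a fine finite
net of $X$. For each pair of points of the net, fix a nearly optimal
path $\gamma$ and cut it into short pieces.

Given $x$ and $y$, take the path associated to the closest points of the
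net. Round its subdivision points to $X_N$. Join $x$, these points and
$y$ by successive sweeps. Their number is at most some $K$ independent
of $N$, $x$ and $y$.

On each piece, the positive part of the increment of $\gamma_j$ is at
most the integral of $[\dot\gamma_j]_+$. Also, $\U$ is uniformly
continuous and $V$ is Lipschitz. If the net and the subdivisions are
fine enough and $N$ is large, the sum over all steps of the cost of the
adopted strategy is therefore at most $N(V(x,y)+\e/2)$. By
\eqref{sweep}, the trajectory has probability at least
\[
\exp\{-KnN-(V(x,y)+\e/2+K\delta)\Lambda\}\;.
\]
This proves the lemma since $N\le\delta\Lambda$.
\end{proof}

\subsection{Upper bound}

When $N$ is much larger than $1/\eta$, costly choices occur at a small
positive rate. We have to show that their effects do not accumulate. The
reason is that a player who made such a choice soon revises again. Let
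$H_y$ be the hitting time of $y$.

\begin{lemma}\label{upper}
For every $\e>0$ there is $\theta>0$ such that, for small $\delta$ and
all $x,y\in X_N$,
\[
\bP_x\big[H_y\le e^{\theta\Lambda}\big]\;\le\;e^{-(V(x,y)-\e)\Lambda}\;.
\]
\end{lemma}

\begin{proof}
By (H1), choose $t>0$ with $V_t\ge V-\e/3$, and set $\psi=V_t(x,\cdot)$.
Choose $r\in(0,1)$, independent of $x$, such that $|z-z'|\le4r$ implies
\[
\max_j|\U_j(z)-\U_j(z')|\le t/2\;,\qquad|\psi(z)-\psi(z')|\le\e/3\;.
\]
Let $M=\lfloor rN\rfloor$, $\rho=ne^{-3t/8\eta}$ and $R=e^{t/4\eta}$.
Take $\delta\le t/8$ so small that $Nr\ge1$, $R\ge2$ and
$\rho R\le M/(8N)$.

Give each player a \emph{shadow strategy}, initially equal to her
strategy, and a mark, initially absent. Let $m_k$ be the number of
marked players and $\tilde\xi_k$ the distribution of the shadow
strategies. Suppose that a player adopts $j$ when the state is $z$ and
$m$ players are marked. Call the choice \emph{costly} if $\U_j(z)>t/2$.
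\begin{itemize}
\item If the choice is costly and $m<M$, the player is marked, and her
shadow becomes a strategy $j^*$ with $\U_{j^*}(z)=0$.
\item Otherwise, the player is left unmarked, and her shadow becomes $j$.
\end{itemize}
Then $m_k\le M$ and $|\tilde\xi_k-\xi_k|\le2r$ for all $k$.

The segment from $\tilde\xi_k$ to $\tilde\xi_{k+1}$ lies within distance
$4r$ of $\xi_k$. Hence $\psi(\tilde\xi)$ does not increase, except at a
costly choice made when $m=M$. At such a step it increases by at most
$(\U_j(z)-t/2)/N$. For any revising player of strategy $i$,
\begin{equation}\label{cost}
\sum_{j\text{ costly}}\sigma_{ij}(z)\;\le\;
\sum_{j\text{ costly}}\sigma_{ij}(z)\,e^{(\U_j(z)-t/2)/\eta}\;\le\;\rho\;.
\end{equation}

Set $u(m)=1+R^{m-M}\in[1,2]$ and
$f_k=u(m_k)\,e^{\Lambda\psi(\tilde\xi_k)}$. The number of marks
decreases with probability at least $(1-\rho)m/N\ge m/(2N)$, through a
choice which is not costly. Moreover, $u(m)-u(m-1)\ge R^{m-M}/2$. By
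\eqref{cost}, on the event $\{m_k=m\}$, the conditional expectation of
$f_{k+1}-f_k$ is at most $e^{\Lambda\psi(\tilde\xi_k)}$ times
\[
R^{m-M}\Big(\rho R-\frac m{4N}\Big)\quad\text{if }m<M\;,
\qquad\qquad 2\rho-\frac M{4N}\quad\text{if }m=M\;.
\]
These quantities are nonpositive for $m\ge M/2$, and at most $R^{-M/2}$
for $m<M/2$. So $(1+R^{-M/2})^{-k}f_k$ is a supermartingale.

We have $f_0\le2$, and $f_{H_y}\ge e^{(V(x,y)-2\e/3)\Lambda}$. By
optional stopping,
\[
\bP_x\big[H_y\le R^{M/2}\big]\;\le\;2e\,e^{-(V(x,y)-2\e/3)\Lambda}\;.
\]
Since $R^{M/2}\ge e^{tr\Lambda/16}$, the lemma holds with
$\theta=tr/16$.
\end{proof}

\subsection{The chain of visits to $Z$}\label{wells}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\e>0$, and let $\theta$ be given by Lemma \ref{upper}. Replace each
$z_\alpha$ by a closest point of $X_N$, keeping the same notation. This
changes $V$ by $O(1/N)$. Let $\tau=\min\{k\ge1:\xi_k\in Z\}$ and
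$\e'=\min\{\e,\theta/2\}$.

By (H2) and Lemma \ref{lower}, from any state the chain visits $Z$
within $KN$ steps with probability at least $e^{-\e'\Lambda/2}$. Hence,
for small $\delta$,
\begin{equation}\label{ret}
\max_x\bE_x[\tau]\;\le\;e^{\e'\Lambda}\;.
\end{equation}
By Markov's inequality and the Markov property,
$\bP_x[\tau>k\lceil2e^{\e'\Lambda}\rceil]\le2^{-k}$ for all $k\ge1$.
Thus $\bP_x[\tau>e^{\theta\Lambda}]\le e^{-\Lambda\max V}$ for small
$\delta$. With Lemma \ref{upper}, this gives
\begin{equation}\label{exc}
\bP_{z_\alpha}[H_y\le\tau]\;\le\;2\,e^{-(V(z_\alpha,y)-\e)\Lambda}\;,
\qquad y\in X_N\;.
\end{equation}

Let $p_{\alpha\beta}=\bP_{z_\alpha}[\xi_\tau=z_\beta]$. The measure
$\nu=\mu(\,\cdot\,|Z)$ is invariant for $p$, and hence for
$\bar p=l^{-1}(p+\dots+p^l)$. We claim that, for $\alpha\ne\beta$,
\begin{equation}\label{pbar}
\bar p_{\alpha\beta}\;=\;e^{-(V(z_\alpha,z_\beta)+O(\e))\Lambda}\;,
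\end{equation}
where the constant in $O(\e)$ depends only on $l$. The upper bound
follows from \eqref{exc} and the triangle inequality. For the lower
bound, erase the loops of the trajectory given by Lemma \ref{lower}.
This does not decrease its probability, and the new trajectory reaches
$z_\beta$ after at most $l-1$ returns to $Z$.

By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{fw},
$\nu(z_\alpha)$ is proportional to the sum, over the spanning trees
oriented towards $\alpha$, of the product of the entries of $\bar p$
along the edges. Also, $\mu(Z)^{-1}=\bE_\nu[\tau]\le e^{\e\Lambda}$ by
\eqref{ret}. Therefore
\begin{equation}\label{muz}
\mu(z_\alpha)\;=\;e^{-(w_\alpha-\min_\beta w_\beta+O(\e))\Lambda}\;.
\end{equation}

By \eqref{stat}, Lemma \ref{lower} and \eqref{muz}, we have
$\mu(y)\ge e^{-(W(y)+O(\e))\Lambda}$. For the converse, represent the
stationary state by excursions from $Z$:
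\[
\mu(y)\;=\;\sum_\alpha\mu(z_\alpha)\,
\bE_{z_\alpha}\Big[\sum_{k=0}^{\tau-1}\mathbf 1\{\xi_k=y\}\Big]
\;\le\;\sum_\alpha\mu(z_\alpha)\,\bP_{z_\alpha}[H_y\le\tau]\,
\max_x\bE_x[\tau]\;.
\]
By \eqref{ret}, \eqref{exc} and \eqref{muz}, the right-hand side is at
most $e^{-(W(y)-O(\e))\Lambda}$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec5}

Part (a) is Lemma \ref{three}. We turn to (b).

Let $\mathcal D$ be the set of games whose logit cost function satisfies
(H1) and (H2). If $F$ has cost function $\U$, the game
$F^t_j=\max_kF_k-[\U_j-t]_+$ has cost function $\U^t$ and is within
uniform distance $t$ of $F$. By Lemma \ref{thr}, $\mathcal D$ is dense.

Fix $k\ge1$ and $F\in\mathcal D$, and let $\delta$ be given by Theorem
\ref{t1} for $\e=1/k$. Suppose that a game is within uniform distance
$\delta/4$ of $F$. Its logit rule is then $\delta$-close to the cost
function of $F$, for large $N$ and small $\eta$. Let $\mathcal O_k$ be
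the union of these open balls over $F\in\mathcal D$. It is open and
dense, so $\bigcap_k\mathcal O_k$ is a dense $G_\delta$.

For a game in this intersection and each $k$, there is a continuous
function $W_k$ such that
\[
\limsup_{(N,\eta)\to(\infty,0)}\;\max_{x\in X_N}
\Big|\,\frac\eta N\log\mu_{N,\eta}(x)+W_k(x)\,\Big|\;\le\;\frac1k\;.
\]
The sets $X_N$ become dense in $X$, so
$\|W_k-W_{k'}\|_\infty\le1/k+1/k'$. The uniform limit $W$ of this
sequence has the required property. \qed

\section{A game with eight strategies}\label{sec6}

Throughout this section $F$ is the game \eqref{game}, the rule is
\eqref{logit}, and $N$ is large. We extend $F$ and $\U$ to
$[0,\infty)^8$ by the same formulas. They are homogeneous of degree one,
and the entries of the matrix $A$ lie in $[-1,1]$.

\subsection{Cheap trajectories}

Denote by $k=(k_1,\dots,k_8)$ the numbers of players of each strategy
among the $N-1$ players who are not revising. The \emph{cost} of
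adopting $j$ is $\U_j(k)/(N-1)$, and the step is \emph{free} if this
vanishes. In this subsection $F$, $d$ and $\ell$ are evaluated at $k$.
By \eqref{lb} and \eqref{sweep}, a trajectory made of $m$ sweeps, of
total cost $\mathfrak c$, has probability at least
\begin{equation}\label{prob}
\exp\{-11\,mN-\mathfrak c/\eta\}\;.
\end{equation}

\begin{lemma}\label{drain}
From every state, there is a trajectory to $e_7$ or to $e_8$ of
probability at least $\exp\{-55N-2/\eta\}$.
\end{lemma}

\begin{proof}
We use at most five sweeps, of total cost at most $2$.

Since $F_1\le F_6$ and $F_2\le F_3$, one of the strategies $3,\dots,8$
is always a best response. In the first sweep, all players of $1$ and
$2$ adopt such a best response. From then on $d=0$, so $F_1$, $F_2$ and
$F_6$ are at most $F_3=0$.

The second sweep equalizes the numbers of players of $4$ and $5$. Say
that $4$ has more players; the other case is symmetric. As long as this
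is so, a player of $4$ revises. She sees $\ell\ge0$, so $F_4\le0$, and
she can adopt a best response among $3,5,7,8$. If she sees $\ell=0$, she
can choose one different from $5$. The sweep is free and ends with equal
numbers.

In the third sweep, the players of $4$ and $5$ revise alternately,
followed by the players of $6$. Each adopts the best of $3,7,8$. Since
$|\ell|\le1$, each step costs at most $1/(N-1)$.

Only the strategies $3,7,8$ are now in use. Let $n_8$ be the number of
players of $8$. If $(1+b)n_8\ge N-1$, every other player sees
$F_8\ge0\ge F_7$, and they all adopt $8$ freely. Otherwise the players
of $8$ see $F_8<0$, and they freely adopt the better of $3$ and $7$.
Then the players of $3$ freely adopt $7$.
\end{proof}

\begin{lemma}\label{ladder}
There is a trajectory from $e_8$ to $e_7$ of probability at least
$\exp\{-22N-bN/\eta\}$. There is a trajectory from $e_7$ to $e_8$ of
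probability at least $\exp\{-20N^2-(aN+3)/\eta\}$.
\end{lemma}

\begin{proof}
Starting from $e_8$, let all players adopt $3$, at cost at most $b$
each. Then let all of them adopt $7$, which is free. This proves the
first assertion.

Starting from $e_7$, let all players adopt $3$, at cost at most $a$
each. Suppose now that $m$ players use $1$, $m$ players use $2$, and the
remaining $N-2m\ge2$ use $3$. The following three sweeps increase $m$ by
one. During all of them $F_7,F_8\le0$.
\begin{enumerate}
\item One player of $3$ adopts $1$, which is free. The other players of
$3$ adopt $4,5,4,5,\dots$ in turn. They see $d=1$, $k_6=0$ and
$\ell\in\{0,1\}$. So $F_4=-\ell$, $F_5=\ell-1$, and no payoff is
positive. Strategy $4$ is adopted when $\ell=0$ and strategy $5$ when
$\ell=1$. All these steps are free.
\item The players of $4$ and $5$ revise, a player of $4$ when $4$ has
more players and a player of $5$ otherwise. They see $\ell\in\{0,1\}$.
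The first one sees $d=1$ and $k_3=0$, and she freely adopts $2$. The
others see $d=0$ and adopt $6$. The only payoff which may be positive is
$F_5=\ell-k_6$, and only when $k_6=0$. The sweep costs at most
$1/(N-1)$.
\item The players of $6$ adopt $3$. They see $d=\ell=0$, so the sweep is
free.
\end{enumerate}

Repeat this until at most one player uses $3$. In a last sweep, this
player, and then the players of $1$ and $2$ alternately, adopt $8$. They
see $F_8\ge0$ and $F_j\le1$ for $j\ne8$, so each step costs at most
$1/(N-1)$.

We have used at most $3N/2+2$ sweeps, of total cost at most $aN+3$. The
second assertion follows from \eqref{prob}.
\end{proof}

\subsection{The two wells}

Let $\gamma_7=a$ and $\gamma_8=b$. For $s\in\{7,8\}$, let $L_s(m)$ be
the set of states in which exactly $m$ players do not use $s$.

\begin{lemma}\label{well}
For $s\in\{7,8\}$ and $0\le m\le\gamma_sN/10$,
\[
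\mu(L_s(m))\;\le\;\exp\{6N-\gamma_sm/(2\eta)\}\;.
\]
\end{lemma}

\begin{proof}
If $y\in X$ and $y_s=1-q$, then $F_s(y)\ge\gamma_s-2q$ and $F_j(y)\le q$
for $j\ne s$. So $\U_j(y)\ge\gamma_s/2$ for $j\ne s$ if
$q\le\gamma_s/6$.

Hence, for $1\le m\le\gamma_sN/10$, the chain jumps from any state of
$L_s(m-1)$ to $L_s(m)$ with probability at most
$7e^{-\gamma_s/2\eta}$. It jumps from any state of $L_s(m)$ to
$L_s(m-1)$ with probability at least $m/(8N)$. The two stationary fluxes
are equal. By induction,
\[
\mu(L_s(m))\;\le\;56^m\,\frac{N^m}{m!}\,e^{-\gamma_sm/2\eta}\;,
\]
and $56^mN^m/m!\le e^{6N}$.
\end{proof}

\subsection{A barrier for large populations}

We show that, when $N\eta\ge1$, there is a barrier between $e_7$ and
$e_8$ whose height does not depend on $a$ and $b$. Let
$g(s)=\min\{1,8[s-1/4]_+\}$, and define on $[0,1]^8$
\[
\varphi(x)\;=\;\min\{x_1,x_2\}\;+\;x_8
\;+\;\int_0^{d_+}g\big(x_6+\max\{x_4,x_5+s\}\big)\,ds
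\;+\;\int_0^{d_-}g\big(x_3+s-\tfrac12\big)\,ds\;.
\]
Then $\varphi(e_7)=0$ and $\varphi(e_8)=1$. Denote by
\[
G=g\big(x_6+\max\{x_4,x_5+d_+\}\big)\;,\qquad
H=g\big(x_3+d_--\tfrac12\big)
\]
the values of the two integrands at the upper endpoints. We have
\begin{equation}\label{der}
(\partial_1\varphi,\partial_2\varphi)\;=\;
\begin{cases}(G,1-G)&\text{if }d>0\;,\\(1-H,H)&\text{if }d<0\;.\end{cases}
\end{equation}
Derivatives are understood almost everywhere along each coordinate line.
The function $\varphi$ is nondecreasing in each coordinate, and
$\partial_j\varphi\le8$ for all $j$.

\begin{lemma}\label{grad}
On the set where $\varphi\le1/32$ and $\sum_ix_i\ge99/100$, we have
$\partial_j\varphi\le20\,\U_j$ for all $j$.
\end{lemma}

\begin{proof}
Since $\max_kF_k\ge\max\{F_3,F_6\}=d_-$,
\begin{gather*}
\U_1\ge d_++x_4+\dots+x_8\;,\qquad\U_2\ge d_-+x_3+x_7+x_8\;,\\
\U_3\ge d_-\;,\qquad\U_4\ge\ell_+\;,\qquad\U_5\ge[d-\ell]_+\;,\qquad
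\U_6\ge d_+\;.
\end{gather*}

The function $g$ is $8$-Lipschitz, so $\partial_3\varphi\le8d_-$ and
$\partial_6\varphi\le8d_+$. The first integrand depends on $x_4$ only
for $s\le\ell$, and on $x_5$ only for $s\ge\ell$. Hence
$\partial_4\varphi\le8\ell_+$ and $\partial_5\varphi\le8[d-\ell]_+$.
Also $\partial_7\varphi=0$. This settles $3\le j\le7$.

For $j=1,2,8$ we have $\partial_j\varphi\le1$. It is enough to show that
$\U_j\ge1/20$ whenever $\partial_j\varphi>0$. We use \eqref{der}, the
bound $2\min\{x_1,x_2\}\le1/16$, and $99/100-15/16>1/20$.

Suppose $d>0$. If $G>0$, then $\U_1\ge d+x_4+x_5+x_6>1/4$. If $G<1$,
then $d+x_4+x_5+x_6<3/4$, and so
\[
\U_2\;\ge\;x_3+x_7+x_8\;\ge\;\tfrac{99}{100}-2x_2-\tfrac34\;>\;\tfrac1{20}\;.
\]

Suppose $d<0$. If $H>0$, then $\U_2\ge d_-+x_3>3/4$. If $H<1$, then
$d_-+x_3<7/8$, and so
\[
\U_1\;\ge\;x_4+\dots+x_8\;\ge\;\tfrac{99}{100}-2x_1-\tfrac78\;>\;\tfrac1{20}\;.
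\]

Finally, both integrands equal $1$ for $s\ge7/8$. Therefore
$x_1+x_2+2x_8\le2\varphi+7/8\le15/16$, and
\[
\U_8\;\ge\;-F_8\;\ge\;\tfrac{99}{100}-(x_1+x_2+2x_8)\;>\;\tfrac1{20}\;.
\qedhere
\]
\end{proof}

\begin{lemma}\label{rim}
Let $\theta=10^{-7}$. Assume that $N$ is large, $N\eta\ge1$ and
$\eta\le\theta$. Then, for all $x\in X_N$ with
$1/50\le\varphi(x)\le1/40$,
\[
\mu(x)\;\le\;\exp\{-\theta N/(200\,\eta)\}\;.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\theta/\eta\ge1$, $f=e^{\lambda N\varphi}$ and
$\mathcal B=\{x\in X_N:1/80\le\varphi(x)\le1/40\}$. We first prove that
\begin{equation}\label{drift}
Pf\;\le\;(1-10^{-3})\,f\quad\text{on }\mathcal B\;.
\end{equation}

Fix $x\in\mathcal B$. For $x_i>0$, let $y^i=x-e_i/N$ and
\[
\Delta_i=N[\varphi(x)-\varphi(y^i)]\;,\qquad
\Gamma_{ij}=N[\varphi(y^i+e_j/N)-\varphi(y^i)]\;.
\]
Both quantities belong to $[0,8]$, and
\[
\frac{Pf(x)}{f(x)}\;=\;\sum_{i:\,x_i>0}x_i\,e^{-\lambda\Delta_i}
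\sum_j\sigma_{ij}(x)\,e^{\lambda\Gamma_{ij}}\;.
\]

Consider the inner sum, and let $s_j=\U_j(y^i)/\eta$. By \eqref{lb} and
homogeneity, $\sigma_{ij}(x)\le e^{-s_j}$. By Lemma \ref{grad},
$\Gamma_{ij}\le20(\U_j(y^i)+2/N)$. As $N\eta\ge1$, this gives
$\lambda\Gamma_{ij}\le20\theta(s_j+2)$. For $s\ge0$,
\[
e^{-s}\big(e^{20\theta(s+2)}-1\big)\;\le\;
20\,\theta\,(s+2)\,e^{1-s/2}\;\le\;110\,\theta\;.
\]
The inner sum is thus at most $1+880\,\theta$.

We next claim that
\begin{equation}\label{euler}
\sum_ix_i\Delta_i\;\ge\;\varphi(x)-8/N\;.
\end{equation}
The term $i=8$ equals $x_8$. If $d>0$, then $d\ge1/N$, and by
\eqref{der},
\[
x_1\Delta_1+x_2\Delta_2\;\ge\;x_1G+x_2(1-G)-8/N\;=\;x_2+Gd-8/N\;.
\]
The integrand defining $\varphi$ is nondecreasing in $s$, so
$x_2+Gd\ge\varphi(x)-x_8$. The case $d<0$ is the same, with $H$ in place
of $G$. If $d=0$ and $x_1>0$, then $\Delta_1\ge1-H-8/N$ and
$\Delta_2\ge1-G-8/N$. Here $G$ or $H$ vanishes, because $H>0$ requires
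$x_3>3/4$ and $G>0$ requires $x_4+x_5+x_6>1/4$. Hence
$x_1\Delta_1+x_2\Delta_2\ge x_1-8/N$, which also holds if $x_1=x_2=0$.
This proves \eqref{euler}.

Since $e^{-\lambda\Delta}\le1-\Delta/9$ for $\Delta\in[0,8]$,
\eqref{euler} gives $\sum_ix_ie^{-\lambda\Delta_i}\le1-1/810$ for large
$N$. As $(1-1/810)(1+880\,\theta)\le1-10^{-3}$, \eqref{drift} follows.

Let $\bar f=\min\{f,e^{\lambda N/40}\}$. The function $P\bar f-\bar f$
is nonpositive where $\varphi>1/40$. It is at most $-10^{-3}f$ on
$\mathcal B$, by \eqref{drift}. It is at most $e^{\lambda(N/80+8)}$
where $\varphi<1/80$. Its integral with respect to $\mu$ vanishes, so
\[
\mu(x)\,f(x)\;\le\;10^3\,e^{\lambda(N/80+8)}\;,\qquad x\in\mathcal B\;.
\]
The lemma follows because $1/50-1/80>1/200$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Assume first that $N\eta\le10^{-24}$. The trajectory from $e_7$ to $e_8$
of Lemma \ref{ladder} visits $L_8(m)$ for $m=\lfloor bN/10\rfloor$. By
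\eqref{stat} and Lemma \ref{well},
\[
\frac\eta N\log\mu(e_7)\;\le\;
6\eta-\frac{b\,m}{2N}+20N\eta+a+\frac3N\;\le\;-3a
\]
for large $N$, since $b^2/20=5a$ and $20N\eta\le a/5$.

Assume now that $N\eta\ge1$. One step changes $\varphi$ by at most
$8/N$. The trajectory from $e_8$ to $e_7$ of Lemma \ref{ladder}
therefore visits the set $\{1/50\le\varphi\le1/40\}$. By \eqref{stat}
and Lemma \ref{rim},
\[
\frac\eta N\log\mu(e_8)\;\le\;-\frac\theta{200}+22\eta+b\;\le\;-3b
\]
for large $N$ and small $\eta$, since $\theta/200=5b$.

Let $(s,s')=(8,7)$ in the first case and $(s,s')=(7,8)$ in the second.
In both cases $\mu(e_{s'})\le e^{-3aN/\eta}$. Fix $r>0$, and let
$m=\lfloor N\min\{r,\gamma_s/10\}\rfloor$. Consider a state $x$ with
$x_s<1-r$. The trajectory of Lemma \ref{drain} starting from $x$ either
ends at $e_{s'}$, or ends at $e_s$ and visits $L_s(m)$ on the way. By
\eqref{stat} and Lemma \ref{well},
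\[
\mu(x)\;\le\;e^{55N+2/\eta}\,
\max\big\{e^{-3aN/\eta}\,,\,e^{6N-\gamma_sm/(2\eta)}\big\}\;.
\]
There are at most $(N+1)^7$ states. Summing over $x$ gives
$\mu\{x_s<1-r\}\le e^{-cN/\eta}$ for some $c=c(r)>0$, provided $N$ is
large and $\eta$ is small. \qed

\end{document}
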